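\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{{\bf a}}\newcommand{\bd}{{\bf d}}\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}\newcommand{\bh}{{\bf h}}\newcommand{\bn}{{\bf n}}
\newcommand{\bo}{{\bf o}}\newcommand{\bp}{{\bf p}}\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}\newcommand{\bs}{{\bf s}}\newcommand{\bt}{{\bf t}}
\newcommand{\bv}{{\bf v}}\newcommand{\bw}{{\bf w}}\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\head}[1]{\vspace{0.6cm}\noindent{\Large\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\lab}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill{$\Box$}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf Twofold Translative Tiles in All Dimensions}

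\vspace{1cm}
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} We show that, {\it for every $n$, the twofold translative tiles in $\E^n$ are exactly the parallelohedra.} This was known for $n\le 3$. We also construct a sixfold lattice tile in $\E^3$ which is neither a parallelohedron nor a cylinder. Six is the smallest multiplicity for which such a tile exists.
\end{minipage}}

\vspace{0.4cm}
\hspace{1.1cm}{2010 MSC: 52C22, 52B11, 52A39}

\head{1. Introduction}
Let $K$ be a convex body in $\E^n$, let $X$ be a discrete multiset, and let $k$ be a positive integer. The family $K+X$ is a {\it $k$-fold translative tiling} if each point of $\E^n$ lies in at least $k$ of its members and in the interiors of at most $k$ of them. Then $K$ is a {\it $k$-fold translative tile}, and it is a {\it $k$-fold lattice tile} if $X$ can be chosen to be a lattice. The onefold lattice tiles are called {\it parallelohedra}.

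The case $k=1$ is classical. In 1885, Fedorov \cite{fedo} found the two types of parallelohedra in the plane and the five types in $\E^3$. Venkov \cite{venk} in 1954, and independently McMullen \cite{mcmu} in 1980, proved that {\it a onefold translative tile of any dimension is a parallelohedron}. In 2012, Gravin, Robins and Shiryaev \cite{grs} extended Minkowski's symmetry conditions to arbitrary $k$, and asked for a classification of the $k$-fold tiles.

For small $k>1$ the answer has been known only in dimensions two and three. Yang and Zong \cite{yz1,yz2,yz3} showed that {\it in the plane, every $k$-fold translative tile with $k\le 4$ is a parallelohedron, while certain octagons and decagons are fivefold tiles}. In 2021, Han, Yang, Sriamorn and Zong \cite{hysz} proved that {\it the twofold translative tiles in $\E^3$ are parallelohedra}. The same authors then extended this to $k=3$ and $k=4$ in \cite{hsyz1}, and showed in \cite{hsyz2} that {\it a fivefold translative tile in $\E^3$ is a parallelohedron or a cylinder over a fivefold planar tile}. In \cite{hsyz2} they also gave a tile of multiplicity at most ten which is neither a parallelohedron nor a cylinder.

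In this paper we remove the restriction on the dimension from the theorem of \cite{hysz}, and close the gap between five and ten.

\lab{Theorem 1.} {\it For every $n$, a convex body in $\E^n$ is a twofold translative tile if and only if it is a parallelohedron.}

\lab{Theorem 2.} {\it There is a sixfold lattice tile in $\E^3$ which is neither a parallelohedron nor a cylinder. Thus, by \cite{hysz,hsyz1,hsyz2}, six is the least multiplicity of a translative tiling of $\E^3$ by such a body.}

\lab{Remark 1.} The statement of Theorem 1 was announced by Sriamorn \cite{sria} in 2016, but that proof has a gap (see \cite[Remark 1]{hysz}). The three-dimensional proofs rest on the fact that multiple tiles in $\E^3$ are zonotopes, which fails for $n\ge 4$. We keep from \cite{hysz} the plan of excluding belts with eight or ten facets by finding an $(n-2)$-face of such a belt that enters another tile. In place of the zonotope structure, we apply Minkowski's second inequality to the facets and show that equality must hold.

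\lab{Remark 2.} It is natural to expect that Theorem 1 also holds for threefold and fourfold tiles. We do not prove this, and it remains open for $n\ge 4$. Together with the fivefold tiles of \cite{yz1}, Theorem 1 shows that for $n\ge4$ the least multiplicity of a tile which is not a parallelohedron is three, four or five.

\head{2. Preparations}
We use three known results. An $(n-2)$-face of an $n$-polytope will be called a {\it ridge}, and a facet of a ridge will be called a {\it wall}. For a polytope $Y$, let $L(Y)$ be the linear space parallel to its affine hull.

\lab{Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}; see also \cite[Appendix]{liu}).} {\it A $k$-fold translative tile is a centrally symmetric polytope whose facets are centrally symmetric.}

\lab{Definition 1.} Let $G$ be a ridge of such a polytope. Its {\it belt} consists of the facets $F$ with $L(G)\subset L(F)$. We denote their number by $2m(G)$, and call $G$ {\it long} if $m(G)\ge 4$ and {\it short} otherwise.

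\lab{Lemma 2 (Venkov \cite{venk} and McMullen \cite{mcmu}).} {\it A centrally symmetric polytope with centrally symmetric facets is a parallelohedron if and only if it has no long ridge.}

\medskip
Let $F$ be a convex polytope of dimension $d\ge 2$, and let $\bn_G$ be the outer unit normal of its facet $G$. For a facet $H$ of $G$, let $G^H$ be the other facet of $F$ containing $H$, and let $\theta_H$ be the angle between $\bn_G$ and $\bn_{G^H}$. The Hessian of the volume with respect to the support numbers is the quadratic form
$$\Psi(\phi)=\sum_G\sum_{H\subset G}{\rm vol}_{d-2}(H)\,\phi_G\,\frac{\phi_{G^H}-\phi_G\cos\theta_H}{\sin\theta_H}\eqno(1)$$
on the real functions $\phi$ on the set of facets. The next lemma is a form of Minkowski's second inequality and Bol's condition for equality. It does not require $F$ to be simple.

\lab{Lemma 3 (Izmestiev \cite[Theorems 2.4 and A.10]{izme}).} {\it The form $\Psi$ has exactly one positive eigenvalue, counted with multiplicity. Its kernel consists of the functions $\phi_G=\langle \bn_G,\bv\rangle$ with $\bv\in L(F)$.}

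\medskip
If $F$ is centrally symmetric, its support numbers about the centre form an even function on which $\Psi$ is positive, and every odd function is $\Psi$-orthogonal to it. Therefore
$$\Psi(\phi)\le 0\ \mbox{ for odd }\phi,\mbox{ with equality only if $\phi$ is in the kernel.}\eqno(2)$$

From now until the end of Section 5, $n\ge 3$, $P=-P$, and $P+X$ is a twofold tiling with $\bo\in X$. Its members are called tiles. For a facet $F$ of $P$, let $\bt_F$ be twice its centre, so that $-F=F-\bt_F$.

A {\it flag} is a pair $(G,F)$, where $G$ is a long ridge of $P$ and $F\supset G$ is a facet. Put $m=m(G)$, $G_0=G$, $F_0=F$ and $G_{i+1}=\bt_{F_i}-G_i$, and let $F_{i+1}$ be the second facet containing $G_{i+1}$. Indices are taken modulo $2m$. The projection of $P$ to $L(G)^\perp$ is a $2m$-gon, whose vertices and edges are the images of the $G_i$ and the $F_i$. Let $\bg_i$ be its edge vector from the $i$th vertex to the next. Then $\bg_{i+m}=-\bg_i$ and $G_{i+m+1}=G_i-\bt_{F_i}$.

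Write $[i,j]$ for the plane cone swept out by $\bg_i,\bg_{i+1},\ldots,\bg_j$. The cone of the polygon at its $i$th vertex is $[i,i+m-1]$; we call it a {\it sector}. A point $\bq$ of $G$ is {\it regular} if $L(G)\subset L(Y)$ for every face $Y$ of a tile with $\bq\in Y$. The other points of $G$ lie in finitely many affine subspaces of dimension $n-3$. Modulo $L(G)$, the tangent cone of a tile at a regular point is a sector, a half-plane $[i,i+m]$, or the whole plane.

The following lemma is the twofold case of the adjacent wheel of Yang and Zong \cite{yz2,yz3}, which was used in $\E^3$ in \cite{hysz}. We include the proof.

\lab{Lemma 4.} {\it We have $m\in\{4,5\}$. The cones of the tiles containing a regular point of $G$ are
$$[0,4],\ [4,8],\ [8,2],\ [2,6],\ [6,0]$$
if $m=5$. If $m=4$, they are, for some $h$,
$$[h,h+4],\ [h+4,h+7],\ [h+7,h+2],\ [h+2,h+5],\ [h+5,h].$$
In particular, no point of a long ridge of a tile is interior to a tile.}

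\lab{Proof.} Let $s_i$ and $h_i$ count the sectors and the half-planes starting at $\bg_i$, and let $\varphi$ count the whole planes. As many cones end at $\bg_i$ as start there, so $s_i+h_i=s_{i-m+1}+h_{i-m}$. Adding the same equation for $i+m$, we see that $\kappa=s_i+s_{i+m}$ does not depend on $i$. Also $\kappa\ge 1$. The total angle is $4\pi$, and hence
$$\kappa(m-1)+\sum h_i+2\varphi=4 .$$
So $\kappa=1$ and $\varphi=0$, and either $m=5$ with no half-plane or $m=4$ with one. Following each cone by one which starts where it ends gives the two lists. The last assertion holds because the regular points are dense in $G$. \done

\lab{Definition 2.} Let $I$ be the set of all residues modulo $8$ if $m=4$, and the set of even residues modulo $10$ if $m=5$. For $i\in I$ there is a vector $\bx_i$ with $G_i+\bx_i=G$. We put $T_i=P+\bx_i$ and call $A_i=F_i+\bx_i$ the $i$th {\it page} of the flag. Its centre is denoted by $\ba_i$.

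\medskip
The $T_i$ need not belong to the tiling. The page $A_i$ has $G$ as a facet, and leaves it in the direction $\bg_i$. It is a common facet of $T_i$ and $T_{i+m+1}$, whose sectors at $G$ are $[i,i+m-1]$ and $[i-m+1,i]$. Thus $\ba_i=(\bx_i+\bx_{i+m+1})/2$. For $s\in I$, the pages of $(G_s,F_s)$ are those of $(G,F)$, translated by $-\bx_s$ and with labels shifted by $s$. We use this identification freely.

\head{3. The Walls of a Long Ridge}
Fix a flag $(G,F)$ and a wall $H$ of $G$. We work in the three-dimensional space $V=\E^n/L(H)$, taking the image of $H$ as the origin. Let $\cA$ be the set of lines $L(E)/L(H)$, where $E$ runs over the ridges of $P$ with $L(H)\subset L(E)$. For such an $E$, the functionals vanishing on $L(E)$ form the union of the normal cones of the ridges in its belt. This has two consequences.

\smallskip\noindent
{\bf (A)} {\it If $Y$ is a face of $P$ with $L(H)\subset L(Y)$, then its tangent cone contains at least one ray of each line of $\cA$.} Indeed, a union of cones of the normal fan cannot cut through another cone of that fan.

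\smallskip\noindent
{\bf (B)} {\it If a ridge $E$ has a wall with direction space $L(H)$, then $m(E)$ is the number of planes spanned by $L(E)/L(H)$ and another line of $\cA$.} Indeed, a nonzero functional vanishing on two lines of $\cA$ exposes a face containing two non-parallel ridges, hence a facet. Conversely, each facet in the belt of $E$ contains a translate of $\pm E$, hence a wall with direction space $L(H)$, hence a second ridge through that wall.

\smallskip
Let $\bp\in V$ point from $H$ into $G$. By (B), every line of $\cA$ other than $\R\bp$ is spanned by a vector $\bg_i-c\,\bp$, and every $i$ occurs. For $i\in I$, let $E_i$ be the facet of the page $A_i$ which meets $G$ in $H$.

\lab{Lemma 5.} {\it There is a unique plane $\Pi_H\subset V$, not containing $\bp$, which contains all lines of $\cA$ except $\R\bp$ and at most one other. If the other line exists, it is spanned by $\br=\bd-\bp$, where $\bd\in\Pi_H$ is a positive multiple of some $\bg_j$ modulo $\bp$. We then call $j$ (modulo $2m$) the {\rm index} of $H$. If $i\in I$ is not the index, then $E_i$ is short and its direction lies in $\Pi_H$. If the index $j$ belongs to $I$, then $E_j$ has the direction $\br$.}

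\lab{Proof.} We use the affine plane of functionals $y\in V^*$ with $y(\bp)=1$. In it, $\bg_i-c\,\bp$ is represented by the line $y(\bg_i)=c$, which we say has direction $i$ and offset $c$. The same line has direction $i+m$ and offset $-c$. Let $c_i$ be the largest offset in direction $i$, let $\ell_i$ be the corresponding line, and put $\br_i=\bg_i-c_i\bp$. Clearly $c_i+c_{i+m}\ge 0$.

For $i\in I$, the tangent cone of $T_i$ at $H$ contains $\br_i$ by (A). By the maximality of $c_i$, the direction of $E_i$ is $\br_i$. By (B), $E_i$ is long exactly when $\ell_i$ has at least three crossing points with the other lines. We then call $\ell_i$ long, and otherwise short.

If $\bg_i=\alpha\bg_a+\beta\bg_b$ with $\alpha,\beta>0$, put $\sigma(a,i,b)=c_i-\alpha c_a-\beta c_b$. This number does not depend on the origin of the affine plane, and it vanishes exactly when $\ell_a$, $\ell_i$ and $\ell_b$ are concurrent. We claim that
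$$\sigma(a,i,b)\ge 0\quad\mbox{ if $i\in I$ and $\ell_i$ is long,}\eqno(3)$$
where $(a,b)=(i-1,i+1)$ for $m=4$, and $a\in\{i-1,i-2\}$, $b\in\{i+1,i+2\}$ for $m=5$.

Translate the tiling so that $T_i$ is a tile. Choose $\bq\in H$ such that all faces $Y$ of tiles with $\bq\in Y$ satisfy $L(H)\subset L(Y)$. The relative interior points of $G$ near $\bq$ are regular. By Lemma 4, some tile $T$ has there the cone $[i-2,i+2]$ or, if $m=4$, possibly $[i-1,i+2]$ or $[i-2,i+1]$. This cone contains neither $-\bg_a$ nor $-\bg_b$. So, by (A), the tangent cone of $T$ at $\bq$ contains $\br_a$ and $\br_b$ as well as $\bp$. Since
$$\br_i=\alpha\br_a+\beta\br_b-\sigma(a,i,b)\,\bp,$$
a negative $\sigma(a,i,b)$ would make $E_i$ enter the interior of $T$. This contradicts Lemma 4, and (3) follows.

It suffices now to find a point $O$ which is missed by at most one line, such that $c_i\ge 0$ for all $i\in I$ when $O$ is the origin. Then $\Pi_H=\ker O$ has the stated properties. It is unique because it contains at least three lines of $\cA$.

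\smallskip\noindent
{\bf Case 1.} $m=5$. For even $i$ write $\sigma_i=\sigma(i-2,i,i+2)$. If $\ell_i$ is long, then $\sigma_i\ge 0$. Moreover, $\sigma(i-1,i,i+2)\ge0$ and $c_{i-1}\ge -c_{i+4}$ give $\sigma_{i+2}\le 0$, and similarly $\sigma_{i-2}\le 0$. So, if $\ell_i$ and $\ell_{i+2}$ are both long, then $\ell_{i-2},\ell_i,\ell_{i+2},\ell_{i+4}$ are concurrent.

Suppose that no four of the five lines $\ell_i$, $i\in I$, are concurrent. If one of them is short, the other four cross it in two pairs, and each of these four then has three crossing points. So at least four of the five are long, and we get a contradiction. Hence four of them pass through a point $O$, which we take as the origin. If the fifth line $\ell_s$ misses $O$, it is long, and $c_s=\sigma_s>0$. Thus $c_i\ge 0$ for all even $i$.

Suppose that two lines $\lambda$ and $\lambda'$ miss $O$. Orient them so that their offsets are positive, and let $a$ and $a'$ be their directions. If $c_s>0$, we choose $\lambda=\ell_s$ and $a=s$; otherwise $a$ and $a'$ are odd. By (3), if $i$ is even, $c_i=0$, and $i$ differs from $a$ or from $a'$ by $1$ or $2$, then $\ell_i$ is short.

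If $\lambda$ and $\lambda'$ are parallel, this gives a short line through $O$ which crosses both, and that is impossible. Otherwise, up to symmetry, we are in one of four situations. Each gives two short lines $\ell_i$ through $O$ which are parallel to neither $\lambda$ nor $\lambda'$:
$$\begin{array}{c|cccc}
 a&\mbox{even}&\mbox{even}&\mbox{odd}&\mbox{odd}\\
 a'&a+1&a+3&a+2&a+4\\ \hline
 i&a\pm2&a+2,\ a+4&a\pm1&a+1,\ a+3
\end{array}$$
Both lines must pass through $\lambda\cap\lambda'$ as well as $O$, which is again impossible.

\smallskip\noindent
{\bf Case 2.} $m=4$. Write $\sigma_i=\sigma(i-1,i,i+1)$. First suppose that all $\sigma_i\ge 0$. Rescale the $\bg_i$ to unit length, so that $\alpha+\beta>1$. The numbers $w_i=c_i+c_{i+4}\ge 0$ satisfy $w_i\ge\alpha w_{i-1}+\beta w_{i+1}$. So the least of them is zero, and then all of them are zero. Hence there are only four lines, every $\sigma_i=-\sigma_{i+4}$ vanishes, and the lines are concurrent.

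Otherwise we may assume that $\sigma_0<0$. Then $\ell_0$ is short, and its only crossing points are $U=\ell_0\cap\ell_1$ and $U'=\ell_0\cap\ell_7$. After rescaling the $\bg_i$, we can choose coordinates $(\xi,\eta)$ in which $U=(0,1)$, $U'=(0,-1)$, and $\bg_0,\bg_1,\bg_2,\bg_3$ are the functions
$$\xi,\qquad \xi+\eta,\qquad \gamma\xi+\eta,\qquad -\xi+\eta\qquad(|\gamma|<1).$$
Then $c_0=0$, $c_4\ge 0$, $c_1=c_7=1$, and $c_2,c_3,c_5,c_6\in\{\pm1\}$. By the symmetry $i\mapsto -i$, we may assume that $c_2=1$. The line $\ell_7$ is long, since it meets $\ell_0$, $\ell_1$ and $\ell_2$ in distinct points. If $c_3=-1$, then $\ell_3=\ell_7$ is long while
$$\sigma_3=c_3-c_2-(1+\gamma)c_4$$
is negative. So $c_3=1$, and there are lines of all directions through $U$.

If $c_6=-1$, then $\sigma_6<0$, so $\ell_6=\ell_2$ is short. Its crossing points are $U$ and $\ell_2\cap\ell_7$, and the latter has $\xi>0=c_0$. It follows that $\ell_7$ is the only line missing $U$, and we take $O=U$.

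If $c_6=1$, then $c_5=1$ by symmetry. The line $\ell_3$ meets $\ell_5$ and $\ell_6$ in two points other than $U$, so it is long. Thus $\sigma_3\ge0$ and $c_4=0$. The lines are therefore exactly $\ell_0$, three more through $U$, and three more through $U'$. We exclude this configuration as follows. We have shown, for any wall of any ridge with $m=4$, that the four planes in (B) contain $(1,1,1,1)$, $(2,1,1,1)$ or $(2,2,2,1)$ further lines of $\cA$. In the present configuration, the ridge $E_2$ has $m(E_2)=4$ and the numbers $(3,2,1,1)$. This contradiction completes the proof. \done

\medskip
We also write $\Pi_H$ for the corresponding hyperplane of $\E^n$. It depends only on $L(H)$ and $L(G)$. Let $z_H$ be the functional with kernel $\Pi_H$ and $z_H(\bp)=1$. Every vector of $L(G)^\perp$ is congruent modulo $\bp$ to a unique vector of $\Pi_H\subset V$, which we call its {\it lift}. If $H$ has index $j$, the pages $A_i$ with $i\equiv j\pmod m$ are called {\it exceptional} for $H$. If $H$ has no index, no page is exceptional.

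\lab{Lemma 6.} {\it {\rm (i)} The value $z_H(\ba_i)$ is the same for all non-exceptional pages. If $m=5$, an exceptional page has a different value.

{\rm (ii)} Suppose that $H$ has index $0$, and put $G'=E_0$. Then $(G',F)$ is a flag with the same $m$, for which $H$ has the same plane $\Pi_H$ and index $0$. Mark its data by primes. For all $i$, the lifts of $\bg_i$ and $\bg_i'$ have the same direction, and they are equal if $i\not\equiv0\pmod m$. For the non-exceptional pages, $A_i$ and $A_i'$ have the common facet $E_i$, and $\ba_i'-\ba_i$ does not depend on $i$.}

\lab{Proof.} Write $z=z_H$. If $H$ has no index, then every $T_i$ lies in $z\ge0$ and touches $z=0$. So all $z(\bx_i)$ are equal, and (i) follows.

Let $H$ have index $j$, let $\Phi$ be the facet of $P$ with outer normal $-z$, which exists by (B), and put $\bt=\bt_\Phi$. Consider a non-exceptional page $A_i$. By (B) we have $m(E_i)=3$. Modulo $L(E_i)$, the polytope $P$ is a hexagon with the edge directions $\bp,\bd,\br,-\bp,-\bd,-\br$ in cyclic order. So the two translates $T_i$ and $T_{i+m+1}$ have at $E_i$ the cones spanned by $\{\bp,\br\}$ and by $\{\bp,-\bd\}$, in some order. Call them $P+\bx^+$ and $P+\bx^-$ respectively. The first is the one whose sector at $G$ contains $\bg_j$.

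The second has the facet $\Phi+\bx^-$ in the hyperplane $z=0$, so $z(\bx^-)$ does not depend on $i$. The translate $P+\bx^-+\bt$ shares this facet, and its cone at $E_i$ is spanned by $\{-\bd,\br\}$. The facets of $P+\bx^+$ and $P+\bx^-+\bt$ which leave $E_i$ in the direction $\br$ are translates of each other, with the same facet $E_i$ on the same side. Hence they coincide. This common facet $B_i$ has centre $\ba_i+\bt/2$.

Let $\pi$ and $\pi'$ be the projections of $V$ to $\Pi_H$ along $\bp$ and along $\br$. Then $\pi'(\by)=\pi(\by)+z(\by)\bd$, and $2\pi(\ba_i)$ is the lift of $\bg_i$. Both $\pi(\ba_i)$ and $\pi'(\ba_i+\bt/2)$ are parallel to $E_i$. Therefore so is their difference
$$z(\ba_i)\,\bd+\pi'(\bt)/2.\eqno(4)$$
Choose $l\in I$ such that $\bg_j$ is interior to $[l,l+m-1]$. For both pages $A_l$ and $A_{l+m-1}$ we have $\bx^+=\bx_l$. So (4) is the same vector for two non-parallel pages, and hence is zero for them. For any other non-exceptional page, (4) is then a multiple of $\bd$ parallel to $E_i$, so it is zero as well. Thus $z(\ba_i)$, and with it $z(\bx^+)$, does not depend on $i$.

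Now let $m=5$. The sectors on the two sides of the exceptional page both contain $\bg_j$ if $j$ is even, and neither does if $j$ is odd. So the value of $z$ at its centre is $z(\bx^+)$ or $z(\bx^-)$. These two numbers differ, because the hyperplane $z=0$ cuts $P+\bx^+$ and supports $P+\bx^-$. Their mean is the non-exceptional value. This proves (i).

Finally, let $j=0$. By (B), $m(G')=m$. Since $\bp=\bd-\br$, the roles of $\bp$ and $\br$ are symmetric. This gives the assertions about $\Pi_H$, the index and the directions. For a non-exceptional page, $A_i'$ and $B_i$ are translates of each other which have the face $H$ with the same tangent cone. So $A_i'=B_i$ and $\ba_i'=\ba_i+\bt/2$. The vanishing of (4) says that $\pi'(\ba'_i)=\pi(\ba_i)$, that is, $\bg_i'$ and $\bg_i$ have the same lift. \done

\head{4. The Facets of a Long Belt}
Call a wall of $G$ {\it inner} for the flag $(G,F)$ if its index is $0$. By Lemmas 5 and 6, the neighbour of $G$ in $F$ across an inner wall is long, and the wall is inner for it too. The neighbour across any other wall is short. The facets of $F$ which can be reached from $G$ through inner walls form the {\it cap} $\cK$ of $(G,F)$. Their reflections in the centre of $F$ form the {\it opposite cap} $\cK^*$.

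\lab{Lemma 7.} {\it There is a vector $\bv\in L(F)$ whose inner product with the outer normal of a facet of $F$ is negative on $\cK$, positive on $\cK^*$, and zero on all other facets. Moreover, $\bv\in\Pi_H$ for every wall $H$ of every member of $\cK$.}

\lab{Proof.} First we check that $\cK\cap\cK^*=\emptyset$. Put $\bw_\pm=\ba_{\pm1}-\ba_{\pm5}$ if $m=4$, and $\bw_\pm=\ba_{\pm2}-\ba_{\pm6}$ if $m=5$. By Lemma 6 these vectors are the same for all members of $\cK$. They project to $\bg_{\pm1}$ and to $(\bg_{\pm1}+\bg_{\pm2})/2$ respectively. So some positive combination of $\bw_+$ and $\bw_-$ lies in $L(F)$ and projects to a positive multiple of $\bg_0$, for each member of $\cK$. It has negative inner product with the outer normals of all members of $\cK$, and hence no two members are opposite.

Fix $m$. Put $S=\{0,3,6\}$ and $\tau=1$ if $m=4$, and put $S=\{0,4,6\}$ and $\tau=2$ if $m=5$. For every flag $\omega$ with this $m$, there are unique positive multiples $\bff_s(\omega)$ of $\bg_s$, $s\in S$, such that
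$$\sum_{s\in S}\bff_s=\bo\quad\mbox{ and $\bg_\tau$ lies on the boundary of the triangle }{\rm conv}\{\bff_s\}.\eqno(5)$$
The number $D(\omega)=|\det(\bff_s,\bff_{s'})|$ is the same for all pairs $s\ne s'$ in $S$. No element of $S$ is congruent to $\tau$ modulo $m$. So, by Lemma 6(ii), the lifts of the three vectors $\bff_s$ do not change when we cross a wall whose index belongs to $S$.

Fix $s\in S$, a facet $F$ and a cap $\cK$ in it. Each $G\in\cK$ determines a unique flag $\omega$ whose $s$th ridge and facet are $G$ and $F$. Put $\phi_G=|\bff_s(\omega)|$, extend $\phi$ to $\cK^*$ as an odd function, and let it vanish on the other facets of $F$. The number $\mu=D(\omega)/\phi_G$ is the length of the component of $\bff_{s'}$ normal to $F$, for $s'\neq s$. This component is determined by the lift of $\bff_{s'}$. Hence $\mu$ is constant on $\cK$.

Let $H$ be a wall of $G\in\cK$, let $\nu_H$ be its outer unit normal in $G$, and let $\bff_{s,H}$ be the lift of $\bff_s(\omega)$ to $\Pi_H$. Then
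$$\langle\bn_G,\bff_{s,H}\rangle=-\phi_G,\qquad \langle\bn_{G^H},\bff_{s,H}\rangle=-\phi_{G^H}.\eqno(6)$$
For an inner wall, the second equation holds because the lift is the same from both sides. For any other wall, $G^H$ is short and parallel to $\bff_{s,H}$, so both sides vanish. Since $\bn_{G^H}=\cos\theta_H\,\bn_G+\sin\theta_H\,\nu_H$, it follows from (1) and (6) that
$$\mu\,\Psi(\phi)=-2\sum_{G\in\cK}D(\omega)\sum_{H\subset G}{\rm vol}_{n-3}(H)\,\langle\nu_H,\bff_{s,H}\rangle.\eqno(7)$$

Sum (7) over all $s\in S$, all facets and all caps with the given $m$. Every pair $(\omega,s)$ occurs exactly once. The three ridges belonging to a flag $\omega$ are translates of each other, and for each of their walls we have $\sum_s\bff_{s,H}=\bo$ by (5). So the total is zero. By (2), no term $\mu\Psi(\phi)$ is positive. Consequently every term vanishes, and $\phi_G=-\langle\bn_G,\bv\rangle$ on all facets of $F$, for some $\bv\in L(F)$. Comparing with (6), we get $\bv\equiv\bff_{s,H}$ modulo $L(H)$, and thus $\bv\in\Pi_H$. \done

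\medskip
For a long ridge $G$, define
$$\Pi(G)=\bigcap_{H\subset G}\Pi_H,$$
where $H$ runs over its walls. By Lemma 7, applied to the pages, $\Pi(G)$ contains a vector $\bv_i$ projecting to a positive multiple of $\bg_i$ for each $i\in I$. On the other hand, $\Pi(G)\cap L(G)=\bigcap L(H)=\{\bo\}$. So $\Pi(G)$ is a two-dimensional plane complementary to $L(G)$, and $\Pi_H=\Pi(G)+L(H)$. All ridges $G_i$ of one belt have the same plane, since they are translates of $\pm G$.

\lab{Lemma 8.} {\it All members of a cap and of its opposite cap have the same plane.}

\lab{Proof.} Each member of the opposite cap belongs to the same belt as its reflection. So it suffices to show that $\Pi(G)=\Pi(G')$ in the situation of Lemma 6(ii). Both planes are complements of $L(H)$ in $\Pi_H$, and both contain the vector $\bv$ of Lemma 7. Hence, if $u$ is a nonzero functional vanishing on $L(F)$, there is an $\bh\in L(H)$ such that
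$$\Pi(G')=\{\by+u(\by)\bh:\ \by\in\Pi(G)\}.$$
We prove that $\bh\in L(J)$ for every facet $J$ of $H$, which gives $\bh=\bo$. (For $n=3$ there is nothing to prove.) Let $H'$ and $H''$ be the other walls of $G$ and of $G'$ containing $J$. Then
$$\Pi_H\cap\Pi_{H'}=\Pi(G)+L(J),\qquad \Pi_H\cap\Pi_{H''}=\Pi(G')+L(J).\eqno(8)$$

\smallskip\noindent
{\bf Case 1.} {\it There are labels $a,b\in I$, exceptional for none of $H$, $H'$ and $H''$, such that $A_a$ and $A_b$ lie on opposite sides of the hyperplane of $F$.} By Lemma 6, the vector $\bw=\ba_a-\ba_b=\ba_a'-\ba_b'$ belongs to both spaces in (8). Hence $u(\bw)\bh\in L(J)$. Since $u(\bw)\ne0$, we are done.

\smallskip\noindent
{\bf Case 2.} {\it There are no such labels.} For $m=4$ this cannot happen, as we may take $b=a+4$. So $m=5$, and the exceptional labels of $H'$ and $H''$ form the set $\{2,4\}$ or $\{6,8\}$. By symmetry, assume the former. Let $i$ be the exceptional label of $H'$ and let $l$ be that of $H''$. Fix a relative interior point $\bq$ of $J$.

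We claim that $\bq$ lies on no member of the opposite cap of the page $A_6$. Consider the vectors
$$\bw=\beta_0\ba_0+\beta_2\ba_2+\beta_4\ba_4+\beta_8\ba_8\in L(A_6),\qquad \beta_0+\beta_2+\beta_4+\beta_8=0.$$
The coefficients $\beta_0$ and $\beta_i$ can be prescribed freely, because $\ba_8$ and $\ba_l$ lie strictly on opposite sides of the hyperplane of $A_6$. By Lemma 6(i), $z_H(\bw)$ and $z_{H'}(\bw)$ are nonzero multiples of $\beta_0$ and $\beta_i$. We choose $\bw$ so that both values are positive. Subtracting a multiple of $\bv_6$, we obtain a vector $\bw^*\in L(G)$ with the same two values. So $\bq+\varepsilon\bw^*$ is a relative interior point of $G$ for small $\varepsilon>0$.

By Lemmas 6 and 7, both $\bw$ and $\bv_6$ belong to $\Pi_{H_1}$ for every inner wall $H_1$ of the cap of $A_6$. Hence, if $\bw^*$ is parallel to one member of this cap, it is parallel to the inner walls of that member, and so to the neighbouring members. Therefore $\bw^*$ is parallel to all members of the cap and of the opposite cap. A member of the opposite cap containing $\bq$ would then contain $\bq+\varepsilon\bw^*$, which is impossible. The claim follows.

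By the claim and Lemma 7, $\bq+\varepsilon\bv_6\in A_6$ for small $\varepsilon>0$. As $\bv_6$ is parallel to $E_6$, this point lies in $E_6\subset A_6'$. The facet of $A_6'$ which meets $G'$ in $H''$ contains $\bq$, and by Lemma 5 it is parallel to $\bv_6+u(\bv_6)\bh\in\Pi(G')$. So its outer normal $\bn$ satisfies
$$u(\bv_6)\langle\bn,\bh\rangle=-\langle\bn,\bv_6\rangle\ge0.$$
On $L(H)$, the functional $\langle\bn,\cdot\rangle$ is a positive multiple of $\langle\nu_J,\cdot\rangle$, where $\nu_J$ is the outer normal of $J$ in $H$. Thus $u(\bv_6)\langle\nu_J,\bh\rangle\ge0$. Interchanging $G$ and $G'$ replaces $\bh$ by $-\bh$ and gives the reverse inequality. Since $u(\bv_6)\ne0$, we conclude that $\bh\in L(J)$. \done

\head{5. A Proof for Theorem 1}
A parallelohedron is a twofold tile: take each translate of a tiling twice. The converse is trivial for $n=1$ and is proved in \cite{yz2} for $n=2$. Let $n\ge3$. By Lemmas 1 and 2, we have to show that $P$ has no long ridge.

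Suppose that $G$ is long, and put $\Pi=\Pi(G)$. Let $\cG$ be the set of all long ridges of tiles whose plane is $\Pi$. Their relative boundaries and non-regular points lie in countably many affine subspaces of dimension $n-3$. So there is a translate $\Sigma$ of $\Pi$ which meets $G$ and avoids all these points.

Let $\bq\in\Sigma$ lie on a ridge $E\in\cG$ of a tile $T$. Since $\Pi$ is complementary to $L(E)$, the plane $\Sigma$ meets the interior of $T$, and $\bq$ is a vertex of the polygon $T\cap\Sigma$. By Lemma 7, each of the two edges at $\bq$ runs inside a facet of $T$ from the cap to the opposite cap. By Lemma 8, its other endpoint is again on a member of $\cG$. Walking around the polygon $M=P\cap\Sigma$, we find that all its vertices lie on ridges of $P$ belonging to $\cG$.

Let $\bq$ be a vertex of $M$. In both lists of Lemma 4, every sector contains a boundary ray of another sector in its interior. So an edge of some other polygon $T\cap\Sigma$ starts at $\bq$ and enters the interior of $M$. Its other endpoint is on a long ridge, and by Lemma 4 it is not interior to $M$. Hence this edge contains a chord $C(\bq)$ of $M$ which starts at $\bq$ and divides $M$ into two pieces.

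Two of these chords cannot cross in the interior of $M$. Otherwise they would come from two different tiles, and some points near the crossing would be interior to both of these tiles and to $P$.

Among all the pieces cut off by these finitely many chords, choose one, $M'$, of least area. It contains a vertex $\bq'$ of $M$ which is not on its chord. The chord $C(\bq')$ does not cross that chord, so it lies in $M'$. Therefore it cuts off a piece properly contained in $M'$. This contradiction proves Theorem 1. \done

\head{6. A Proof for Theorem 2}
Let
$$\textstyle \bs_1=(\frac65,1,0),\quad \bs_2=(\frac45,1,0),\quad \bs_3=(\frac65,2,0),\quad \bs_4=(1,0,1),\quad \bs_5=(1,0,-1).$$
Put $S_i=[\bo,\bs_i]$, $Z=S_1+S_2+S_3$, $Y=S_4+S_5$ and $W=Z+Y$, and let
$$\Lambda=\{(x,y,z)\in\mathbb{Z}^3:\ x+z\mbox{ is even}\}.$$

The vectors $\bs_1,\bs_2,\bs_3$ are consecutive edge vectors of the hexagon $Z$. So $Z$ tiles the plane $z=0$ with the lattice generated by $\bs_1+\bs_2=(2,2,0)$ and $\bs_2+\bs_3=(2,3,0)$, which is $\Lambda\cap\{z=0\}$. The square $Y$ tiles the plane $y=0$ with the lattice generated by $\bs_4$ and $\bs_5$, which is $\Lambda\cap\{y=0\}$.

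The section of $Y$ at height $z$ is the segment from $(|z|,0,z)$ to $(2-|z|,0,z)$. Let $S_1',S_2',S_3'$ be the edges of $Z$ which face the positive $x$-direction, where $S_i'$ is a translate of $S_i$. Comparing horizontal sections, we see that $W$ is the union of the five bodies
$$Z+S_4,\qquad Z+S_5,\qquad Y+S_1',\qquad Y+S_2',\qquad Y+S_3',$$
whose interiors are pairwise disjoint. With $\Lambda\cap\{z=0\}$, each of the first two tiles a slab of width one parallel to $z=0$. With $\Lambda\cap\{y=0\}$, the last three tile slabs parallel to $y=0$, of widths one, one and two. Both $z$ and $y$ map $\Lambda$ onto $\mathbb{Z}$. Hence $W+\Lambda$ is a tiling of multiplicity $1+1+1+1+2=6$.

The vector $\bs_4$ spans four different planes with the other $\bs_i$. So the corresponding belt has eight facets, and $W$ is not a parallelohedron by Lemma 2. If $W$ were a cylinder, all but one of its edge directions would lie in a plane. However, no four of the $\bs_i$ are coplanar. Theorem 2 is proved. \done

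\end{document}
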